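\documentclass[12pt]{amsart}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{tikz}
\usepackage[colorlinks,linkcolor=black,citecolor=black]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\newcommand{\sat}{\mathrm{sat}}
\let\leq\leqslant
\let\geq\geqslant

\title{A Short Proof for the Partite Saturation Number of $K_4$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $K_4[n]$ be the complete $4$-partite graph with parts of size $n$. Roberts proved that for large $n$ the least number of edges in a maximal $K_4$-free subgraph of $K_4[n]$ is $18n-21$. We give a short, self-contained proof which is valid for all $n\geq167$. It also identifies all the extremal graphs, and shows that there is more than one.
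\end{abstract}

\maketitle

\section{Introduction}

Tur\'an's theorem tells us how dense a maximal $K_r$-free graph on $n$ vertices can be. Erd\H{o}s, Hajnal and Moon~\cite{EHM} determined how sparse it can be, and the same question makes sense inside any host graph $F$. A spanning subgraph $G$ of $F$ is \emph{$(H,F)$-saturated} if it contains no copy of $H$ but acquires one whenever a further edge of $F$ is added. We write $\sat(H,F)$ for the least number of edges in such a graph.

Complete bipartite hosts were treated by Bollob\'as~\cite{Bol67} and Wessel~\cite{Wes}. Now let $K_k[n]$ be the complete $k$-partite graph with parts of size $n$. Ferrara, Jacobson, Pfender and Wenger~\cite{FJPW} found $\sat(K_3,K_k[n])$ for $n\geq100$, and Roberts~\cite{Rob} proved that $\sat(K_4,K_4[n])=18n-21$ once $n$ is large enough. Later Gir\~ao, Kittipassorn and Popielarz~\cite{GKP} showed that $\sat(K_r,K_k[n])=\alpha(k,r)n+o(n)$ for fixed $k\geq r\geq3$. Their evaluation $\alpha(4,4)=18$ gives a second proof of the leading term in Roberts's formula, though not of the exact value.

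In this paper we give a simpler proof of the exact value. We keep the outline of~\cite{Rob}, which is to find vertices of degree $4$ in two parts and then count edges around their six neighbours. The three laborious steps of that proof are replaced as follows.
\begin{itemize}
\item To find the vertices of degree $4$, Roberts uses an iterated pigeonhole argument \cite[Lemma~6]{Rob} whose constant, as applied, exceeds $10^{300000}$. A similar iteration appears in~\cite{GKP}. We instead delete at most $35$ vertices and count the components of what remains (Lemma~\ref{Lem:TwoParts}).
\item The relative position of two such vertices is settled in \cite[Lemma~5]{Rob} by three cases. We settle it by one argument (Lemma~\ref{Lem:Position}).
\item Before the final count, Roberts shows that two parts have minimum degree exactly $5$ and carries out a long case analysis of vertices of degree $5$ \cite[Claims~7 and~8]{Rob}. We need neither. Two observations about triangles (Claim~\ref{Cl:Links}) are enough.
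\end{itemize}
The resulting proof works for all $n\geq167$. It also corrects the statement in~\cite{Rob} that the extremal graph is unique. (Our references are to the arXiv version of that paper.)

Several ingredients are borrowed, although we prove everything that we use. The description of vertices of degree $4$, the statement of Lemma~\ref{Lem:Position} and the sets $A_j,B_j$ in the final count are due to Roberts. The idea of counting edges into the neighbourhoods of one minimum degree vertex from each part comes from \cite[Theorem~13]{Rob}, whose proof draws on~\cite{FJPW}. The argument with three edges in Lemma~\ref{Lem:TwoParts} is a very small instance of the set-pair reasoning of Bollob\'as~\cite{Bol65}; see~\cite{Cal} for its use in saturation problems.

\smallskip
\paragraph{\bf Notation}
The parts of $K_4[n]$ are $X_1,\dots,X_4$, and \emph{saturated} means $(K_4,K_4[n])$-saturated. We write $N(v)$ for the neighbourhood of $v$, $\deg(v,Y)$ for $|N(v)\cap Y|$, and $e(Y)$ for the number of edges inside $Y$. For $u$ and $v$ in different parts, a \emph{witness} for the pair $u,v$ is an edge inside $N(u)\cap N(v)$. Such an edge joins the other two parts. A graph is saturated exactly when it is $K_4$-free and every non-adjacent pair from different parts has a witness.

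\smallskip
\paragraph{\bf Organisation}
Section~\ref{Sec:K4} contains the construction and the proof of the theorem. Section~\ref{Sec:Conclusion} discusses the extremal graphs and the range of $n$.

\section{The Partite Saturation Number of $K_4$}\label{Sec:K4}

\begin{theorem}\label{Thm:Main}
For every $n\geq167$ we have
\[
\sat(K_4,K_4[n])=18n-21\,.
\]
Up to relabelling, the saturated graphs with $18n-21$ edges are the graphs $G(A_1,B_1,A_3,B_3)$ defined below with $\min\{|A_1|,|B_1|\}=\min\{|A_3|,|B_3|\}=1$.
\end{theorem}

We start with the construction, for which $n\geq3$ suffices. Take a set $Z=\{x_1,x_1',x_2,x_3,x_3',x_4\}$ of six vertices, with subscripts indicating parts, and put $W_i=X_i\setminus Z$. On $Z$ place the cycle $x_2x_1x_3'x_4x_1'x_3$ and the chord $x_2x_4$. Join every vertex outside $Z$ to all vertices of $Z$ in other parts. So far there are $7+4(2n-4)+5(2n-2)=18n-19$ edges.

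Now choose pairwise disjoint non-empty sets $A_1,A_3\subseteq W_2$ and $B_1,B_3\subseteq W_4$. Delete the edges from $A_1$ to $x_3$, from $A_3$ to $x_1$, from $B_1$ to $x_3'$ and from $B_3$ to $x_1'$. Add all edges between $A_1$ and $B_1$, and all edges between $A_3$ and $B_3$. The result is $G(A_1,B_1,A_3,B_3)$.

\begin{figure}[ht]
\begin{tikzpicture}[dot/.style={circle,fill=black,inner sep=2pt}]
\node[dot,label=left:$x_2$] (p) at (-2,0) {};
\node[dot,label=above:$x_1$] (q) at (-1,1) {};
\node[dot,label=above:$x_3'$] (r) at (1,1) {};
\node[dot,label=right:$x_4$] (s) at (2,0) {};
\node[dot,label=below:$x_1'$] (t) at (1,-1) {};
\node[dot,label=below:$x_3$] (u) at (-1,-1) {};
\draw (p)--(q)--(r)--(s)--(t)--(u)--(p)--(s);
\end{tikzpicture}
\caption{The graph on $Z$}
\end{figure}

This description has two symmetries, which we also use in the lower bound. One exchanges the subscripts $1$ and $3$. The other exchanges the subscripts $2$ and $4$, together with $x_j\leftrightarrow x_j'$ and $A_j\leftrightarrow B_j$ for $j=1,3$.

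\begin{prop}\label{Prop:Construction}
The graph $G(A_1,B_1,A_3,B_3)$ is saturated, and its number of edges is
\[
18n-21+(|A_1|-1)(|B_1|-1)+(|A_3|-1)(|B_3|-1)\,.
\]
\end{prop}

\begin{proof}
For each $j\in\{1,3\}$ we deleted $|A_j|+|B_j|$ edges and added $|A_j||B_j|$, which gives the count. The graph on $Z$ is triangle-free, so a $K_4$ would contain an edge outside $Z$, that is, an edge between some $A_j$ and $B_j$. The ends of such an edge have only $x_j$ and $x_j'$ as common neighbours, so there is no $K_4$.

Up to symmetry, the following table covers every non-adjacent pair from different parts.
\begin{center}
\begin{tabular}{l|l}
pair & witness\\ \hline
$w\in W_1$, $w'\in W_3$ & $x_2x_4$\\
$w\in W_1$, $c\in W_2$ & $x_3'x_4$\\
$c\in W_2$, $d\in W_4$ & $x_1x_3'$ or $x_1'x_3$\\
$c\in A_1$, $x_3$ & $x_1'd$ for any $d\in B_1$\\
$x_1$, $x_3$ & $x_2d$ for any $d\in W_4$\\
$x_1$, $x_4$ & $x_2w$ for any $w\in W_3$
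\end{tabular}
\end{center}
In the third row, $x_1x_3'$ fails only if $c\in A_3$ or $d\in B_1$, and $x_1'x_3$ fails only if $c\in A_1$ or $d\in B_3$. So both fail only if $(c,d)\in A_j\times B_j$ for some $j$, and then $c$ and $d$ are adjacent.
\end{proof}

We turn to the lower bound. \emph{For the rest of this section $n\geq167$ and $G$ is a saturated graph with $e(G)\leq18n-21$.} The first two lemmas describe small neighbourhoods.

\begin{lemma}\label{Lem:Four}
Let $v$ be a vertex and $Y$ a set of vertices. Suppose that each of the three parts not containing $v$ has a vertex $w\notin N(v)$ with $N(w)\subseteq Y$. Then $\deg(v,Y)\geq4$. If equality holds, then $N(v)\cap Y$ induces a path which has its ends in the same part and has exactly one edge between each two of these three parts.
\end{lemma}

\begin{proof}
The witnesses for the three pairs $v,w$ show that $N(v)\cap Y$ spans an edge between each two of the three parts. It spans no triangle, so it has at least four vertices. If it has exactly four, then two of them, $p$ and $p'$, share a part, and the other two, $q$ and $r$, are adjacent. Each of $q$ and $r$ has a neighbour in $\{p,p'\}$, and they have no common neighbour there. This gives the path.
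\end{proof}

With $Y=V(G)$ the lemma applies to every vertex of degree less than $n$. Hence $G$ has minimum degree at least $4$, and the neighbourhood of a vertex $a$ of degree $4$ induces a path as above. We call this path $P(a)$.

\begin{lemma}\label{Lem:Path}
Let $a$ have degree $4$, and write $P(a)=pqrp'$ in either direction.
\begin{enumerate}[label=(\roman*)]
\item The only non-neighbour of $q$ in the union of the parts of $p$ and $r$ is $p'$.
\item The only non-neighbour of $p$ in the part of $r$ is $r$.
\end{enumerate}
In particular, every vertex of $P(a)$ has degree at least $n-1$.
\end{lemma}

\begin{proof}
Let $w\notin N(a)$. The witness for $a,w$ must be $pq$ if $w$ is in the part of $r$, and must be $qr$ if $w$ is in the part of $p$. The adjacencies among $p,q,r,p'$ are those of the induced path.
\end{proof}

Next we show that vertices of degree $4$ are plentiful.

\begin{lemma}\label{Lem:TwoParts}
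At least two parts contain a vertex of degree $4$.
\end{lemma}

\begin{proof}
Let $a_i$ be a vertex of least degree in $X_i$, and put $Y=N(a_1)\cup\dots\cup N(a_4)$. Since $n\sum_i\deg(a_i)\leq2e(G)<36n$, we have $|Y|\leq35$. A vertex $v\notin Y$ is adjacent to no $a_i$, so Lemma~\ref{Lem:Four} gives $\deg(v,Y)\geq4$.

Call a component of $G-Y$ \emph{thin} if each of its vertices has exactly four neighbours in $Y$. A component $C$ spans at least $|C|-1$ edges. So at least $5|C|-1$ edges of $G$ meet $C$, and at least $5|C|$ do unless $C$ is thin. If there are $t$ thin components, then
\[
18n-21\geq e(G)\geq5(4n-35)-t\,,
\]
and so $t\geq2n-154$.

Suppose that three distinct thin components contain edges $u_1v_1$, $u_2v_2$, $u_3v_3$ with all $u_i\in X_1$ and all $v_i\in X_2$. For each of these six vertices $w$, let $\varphi(w)$ be the unique edge between $X_3$ and $X_4$ inside $N(w)\cap Y$, given by Lemma~\ref{Lem:Four}. For $i\neq j$ the vertices $u_i$ and $v_j$ lie in different components, so they are non-adjacent and their common neighbours all lie in $Y$. Their witness is therefore equal to both $\varphi(u_i)$ and $\varphi(v_j)$. Hence
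\[
\varphi(u_1)=\varphi(v_2)=\varphi(u_3)=\varphi(v_1)\,,
\]
and this edge forms a $K_4$ with $u_1v_1$, a contradiction.

The same holds for each of the six pairs of parts, so at most $12$ thin components contain an edge. At least $2n-166>n$ thin components are thus single vertices. These have degree $4$ in $G$, and there are too many of them to lie in one part.
\end{proof}

The last lemma restricts which two parts these can be.

\begin{lemma}\label{Lem:Position}
If $a$ and $b$ have degree $4$, then $b$ is not in the same part as an inner vertex of $P(a)$.
\end{lemma}

\begin{proof}
Suppose otherwise. With subscripts indicating parts, we may assume that $a\in X_1$, $P(a)=x_3x_2x_4x_3'$ and $b\in X_2$. By Lemma~\ref{Lem:Path}, the vertex $x_4$ is adjacent to all of $X_2\cup X_3$ except $x_3$, the vertex $x_3$ to all of $X_4$ except $x_4$, and the vertex $x_3'$ to all of $X_2$ except $x_2$. Also $\deg(x_2)>4$, so $b\neq x_2$. Hence $x_4x_3'$ is an edge of $P(b)$.

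Since $b$ has at most two neighbours in $X_4$ and $(n-1)(n-2)>e(G)$, there are non-adjacent vertices $c\in X_3\setminus\{x_3\}$ and $d\in X_4\setminus N(b)$. Let $uv$ be their witness, with $u\in X_1$ and $v\in X_2$. As $x_4$ is adjacent to $c$ and $v$, it is not adjacent to $u$.

Thus $x_4$ has two non-neighbours, $u$ and $x_3$, in $X_1\cup X_3$. By Lemma~\ref{Lem:Path}(i) it is not an inner vertex of $P(b)$, so $P(b)=x_4x_3'y_1y_4$ for some $y_1\in X_1$ and $y_4\in X_4$. Lemma~\ref{Lem:Path}(ii) now gives $u=y_1$. Applying Lemma~\ref{Lem:Path}(i) to the two inner vertices of $P(b)$, we find that $u$ is adjacent to $x_3$ and $x_3'$, and that $x_3'$ is adjacent to $d$. Moreover $x_3$ is adjacent to $d$, because $d\neq x_4$. Finally $v$ is adjacent to $x_3$ if $v=x_2$, and to $x_3'$ otherwise. So one of $x_3$ and $x_3'$ extends the triangle $uvd$ to a $K_4$, a contradiction.
\end{proof}

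\begin{proof}[Proof of Theorem~\ref{Thm:Main}]
By Proposition~\ref{Prop:Construction} it is enough to show that $e(G)=18n-21$ and that $G$ is one of the graphs listed.

Lemma~\ref{Lem:TwoParts} gives vertices $a$ and $b$ of degree $4$ in different parts, say with $a\in X_1$ and $P(a)=x_3x_2x_4x_3'$. By Lemma~\ref{Lem:Position} we have $b\in X_3$, and by the same lemma with the roles exchanged the ends of $P(b)$ lie in $X_1$. Since $x_3$ has degree greater than $4$, as does $x_3'$, Lemma~\ref{Lem:Path} shows that $b$ is adjacent to $x_2$ and $x_4$. Hence $P(b)=x_1x_2x_4x_1'$ for some $x_1,x_1'\in X_1$.

Let $Z$ be the set of the six vertices on these two paths, and put $W_i=X_i\setminus Z$ and $W=W_2\cup W_4$. Lemma~\ref{Lem:Path} gives (a) and (b) below, and (c) follows from (a) because $G$ is $K_4$-free.
\begin{enumerate}[label=(\alph*)]
\item The vertex $x_2$ is adjacent to every vertex outside $X_2$ except $x_1'$ and $x_3'$. The vertex $x_4$ is adjacent to every vertex outside $X_4$ except $x_1$ and $x_3$.
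\item Every vertex of $W_2$ is adjacent to $x_1'$ and $x_3'$. Every vertex of $W_4$ is adjacent to $x_1$ and $x_3$.
\item Every triangle avoiding $X_2$ contains $x_1'$ or $x_3'$. Every triangle avoiding $X_4$ contains $x_1$ or $x_3$.
\end{enumerate}
These statements have the same two symmetries as the construction.

Call the pairs $x_1x_3'$ and $x_1'x_3$ \emph{links}; we do not yet know whether they are edges. A vertex of $W$ \emph{sees} a link if it is adjacent to both of its ends. By (a) and (b), a vertex of $W$ which sees exactly $k$ links has $3+k$ neighbours in $Z$. We use the following claim, and prove it at the end.

\begin{claim}\label{Cl:Links}\leavevmode
\begin{enumerate}[label=(\roman*)]
\item If $c\in W_2$ and $d\in W_4$ are non-adjacent, then they see a common link which is an edge.
\item If $v\in W$ does not see a link, then that link is an edge and some neighbour of $v$ in $W$ sees it.
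\end{enumerate}
\end{claim}

Let $R$ be the set of vertices of $W$ which see no link that is an edge. By Claim~\ref{Cl:Links}(i) each of them has $n-1$ neighbours in $W$. So at least $\big(3+\frac{n-1}{2}\big)|R|\geq6|R|$ edges inside $Z\cup W$ meet $R$.

Let $A_1$ and $A_3$ be the sets of vertices in $W_2\setminus R$ which are non-adjacent to $x_3$ and to $x_1$ respectively. Let $B_1$ and $B_3$ be the sets of vertices in $W_4\setminus R$ which are non-adjacent to $x_3'$ and to $x_1'$ respectively. The vertices of $A_1\cup B_3$ see just $x_1x_3'$, and those of $A_3\cup B_1$ see just $x_1'x_3$. Thus the four sets are disjoint and their vertices have four neighbours in $Z$, while all other vertices of $W\setminus R$ have five. By Claim~\ref{Cl:Links}(i), all edges between $A_j$ and $B_j$ are present for $j=1,3$.

Suppose that $c\in A_1$. Then $x_1x_3'$ is an edge, since $c\notin R$. By Claim~\ref{Cl:Links}(ii), the link $x_1'x_3$ is also an edge and is seen by a neighbour $d\in W_4$ of $c$. This $d$ cannot see $x_1x_3'$, as that would give a $K_4$, so $d\in B_1$. By symmetry, for each $j\in\{1,3\}$ either $A_j$ and $B_j$ are both empty, or they are both non-empty and both links are edges. The quantity
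\[
t_j=|A_j|+|B_j|-|A_j||B_j|=1-(|A_j|-1)(|B_j|-1)
\]
is $0$ in the first case and at most $1$ in the second.

Every vertex of $W_1\cup W_3$ is adjacent to both ends of the edge $x_2x_4$. So this set is independent, and at least $4(2n-4)$ edges meet it. Adding the edges found inside $Z\cup W$, we obtain
\begin{equation}\label{Eq:Count}
\begin{split}
e(G)&\geq4(2n-4)+e(Z)+5(2n-2)+|R|-t_1-t_3\\
&=18n-26+e(Z)+|R|-t_1-t_3\,.
\end{split}
\end{equation}
The paths $P(a)$ and $P(b)$ supply five edges inside $Z$. If some link is not an edge, then $t_1=t_3=0$, and $e(Z)+|R|\geq6$ because either the other link is an edge or $R=W$. This would give $e(G)\geq18n-20$. So both links are edges, $e(Z)\geq7$, and \eqref{Eq:Count} gives $e(G)\geq18n-21$.

Equality must therefore hold throughout. This means that $R=\emptyset$, $e(Z)=7$, $t_1=t_3=1$, every vertex of $W_1\cup W_3$ has degree $4$, and every edge of $G$ has been counted. The condition $t_j=1$ says that $\min\{|A_j|,|B_j|\}=1$. A vertex $w\in W_1$ has a non-neighbour in $X_2$, and their witness forms with $w$ a triangle avoiding $X_2$. By (c), $w$ is adjacent to $x_3'$. By symmetry $w$ is adjacent to $x_3$, so $N(w)=\{x_2,x_3,x_3',x_4\}$. Likewise each vertex of $W_3$ has neighbourhood $\{x_1,x_1',x_2,x_4\}$. Hence $G=G(A_1,B_1,A_3,B_3)$.

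\begin{proof}[Proof of Claim~\ref{Cl:Links}]
(i) A witness for $c,d$ joins $X_1$ to $X_3$. It forms a triangle with $c$ and a triangle with $d$, so by (c) it has one end in $\{x_1,x_3\}$ and the other in $\{x_1',x_3'\}$. It is therefore a link.

(ii) By symmetry we may assume that $v\in W_2$ and that the link is $x_1'x_3$. By (b), $v$ is not adjacent to $x_3$. Let $ud$ be a witness for $v,x_3$, with $u\in X_1$ and $d\in X_4$. Since $x_3$ is not adjacent to $x_4$, we have $d\in W_4$. The triangle $ux_3d$ avoids $X_2$, so $u=x_1'$ by (c). Thus $x_1'x_3$ is an edge, and the neighbour $d$ of $v$ sees it.
\end{proof}
With the claim established, the theorem follows.
\end{proof}

\section{Concluding Remarks}\label{Sec:Conclusion}

The graph constructed in~\cite{Rob} is the case $|A_1|=|B_3|=1$, $A_3=W_2\setminus A_1$, $B_1=W_4\setminus B_3$. It has eight vertices of degree greater than $5$. Taking all four sets to be singletons gives an extremal graph with only six such vertices, so the two are not isomorphic. The uniqueness argument in~\cite{Rob} takes $A_1\cup A_3$ and $B_1\cup B_3$ to be the whole of $W_2$ and $W_4$, which omits the vertices that see both links. The value $18n-21$ is not affected.

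We have not tried to optimise the bound $n\geq167$. It is needed only in Lemma~\ref{Lem:TwoParts}, and the rest of the proof works for $n\geq20$. Since the construction exists for every $n\geq3$, it is natural to ask for the least $n_0$ such that $\sat(K_4,K_4[n])=18n-21$ for all $n\geq n_0$.

\end{document}
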